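\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Note on the Classification of Positive Constant Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An identification of de Sitter space along one rotation gives Cai's positive constant curvature space, which contains a conical brane. We use up to $D/2$ commuting rotations and prove the converse for $D\ge5$. Up to finite quotients, the resulting spaces are the only asymptotically simple spacetimes of constant positive curvature whose singularities are conical branes, disjoint or crossing orthogonally. No symmetry or energy condition is assumed. If the branes do not cross, causal geodesic completeness alone suffices. Cai's space is then unique up to finite quotients, and two disjoint branes force a further singularity. The statement is false for $D=4$. We also classify the corresponding instantons for all $D\ge4$.
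\end{abstract}

\maketitle

Spacetimes of constant curvature are locally trivial, so that all of their physics lies in their global structure. For negative curvature this structure is rich. Identifications of anti-de Sitter (AdS) space along a boost give the BTZ black hole~\cite{BTZ} and its higher dimensional relatives~\cite{Amin,Bana}. Identifications along rotations give conical branes of codimension two, and several commuting rotations give intersecting branes~\cite{Edel}.

Positive curvature is more restrictive. Calabi and Markus showed that a smooth complete spacetime of constant positive curvature in $D\ge3$ dimensions is a finite quotient of de Sitter (dS) space~\cite{CM}, and null completeness is enough for this~\cite{Laf}. For smooth spacetimes which need not be complete, see~\cite{Scan,AG}. Continuous parameters appear once conical singularities are admitted. By an identification along a rotation, Cai obtained a one-parameter family of spaces with a cosmological horizon, extending the three-dimensional Schwarzschild-dS solution to every dimension~\cite{Cai}. Their temperature was found in~\cite{CaiMyung}.

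It is natural to ask which other spaces of this kind exist. In low dimensions there are a great many. Three-dimensional dS gravity admits any number of particles~\cite{DJ,MP}. Spherical three-manifolds can be singular along many knots and links~\cite{Porti,Kolp}, and these have recently been used as saddles of the dS path integral~\cite{CLP}. A space with arbitrary cone angles is in general not a quotient of dS space, so the argument of~\cite{CM} does not apply. To our knowledge no classification has been given in higher dimensions.

In this note we give one for all $D\ge5$. We extend the solution of~\cite{Cai} to a family with up to $D/2$ parameters, which is an elementary step parallel to~\cite{Edel}. Our main result is that there is nothing else. The proof continues a local isometry outward from one brane and shows that no other brane can stop it. The dimension count behind it is that of Frankel's theorem on totally geodesic submanifolds in positive curvature~\cite{Frankel}; for a related Riemannian rigidity theorem see~\cite{RW}. Those results rest on minimizing a distance, which has to be replaced in Lorentzian signature.

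We first describe the solutions in five dimensions, where dS space of radius $l$ is the quadric
\begin{equation}
-w_0^2+w_1^2+\rho_1^2+\rho_2^2=l^2 .
\end{equation}
Here $\rho_1$ and $\rho_2$ are the radii in two orthogonal planes. Let $C_a$ denote the cone with metric $d\rho^2+a^2\rho^2d\phi^2$ and $\phi\sim\phi+2\pi$. Replacing the two planes by $C_{\alpha_1}$ and $C_{\alpha_2}$, and putting $w_0=l\sinh t$, we get
\begin{equation}
\frac{ds^2}{l^2}=-dt^2+\cosh^2t\left[d\chi^2+\sin^2\chi\left(d\theta^2+\alpha_1^2\cos^2\theta\,d\phi_1^2+\alpha_2^2\sin^2\theta\,d\phi_2^2\right)\right].
\end{equation}
For $\alpha_1=r_+/l$ and $\alpha_2=1$ this is the space of~\cite{Cai}, in coordinates that cover both sides of its horizon.

In $D$ dimensions we take $n\le D/2$ positive numbers $\alpha_i\ne1$ and define
\begin{equation}
\label{model}
V_\alpha={\mathbb R}^{1,D-2n}\times C_{\alpha_1}\times\cdots\times C_{\alpha_n},\qquad
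X_\alpha=\Big\{x\in V_\alpha:\ x^2\equiv w^2+\sum_i\rho_i^2=l^2\Big\},
\end{equation}
where $w$ is the Minkowski coordinate. The locus $\rho_i=0$ is a brane of tension $\mu_i=(1-\alpha_i)/4G$. We set $l=1$ until we come to thermodynamics. The slice $\Sigma_\alpha=\{w_0=0\}$ is homeomorphic to $S^{D-1}$, and the metric of $X_\alpha$ is
\begin{equation}
\label{warp}
ds^2=-dt^2+\cosh^2t\;ds^2_{\Sigma}
\end{equation}
with $\Sigma=\Sigma_\alpha$. In particular $X_\alpha$ is simply connected for $D\ge3$.

Next we specify the spacetimes to be classified. Away from its tip a cone is locally a plane, which can be absorbed into the Minkowski factor. We call this unrolling. A {\it brane spacetime} is a connected Hausdorff manifold covered by charts with values in the spaces $X_\alpha$, where $\alpha$ may vary from chart to chart. Locally, and after unrolling, each transition map must consist of a Lorentz transformation of $w$, isometries of the cones and a permutation of the cones. Any map of this local form is called a {\it local isometry}. It preserves the number of branes through a point. On a connected domain it is fixed by its germ at one point, a fact we refer to as uniqueness. By unrolling, every point has a {\it centred} chart, in which it lies on all the branes of the chart.

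Thus the number of branes, their topology and the signs of their tensions are left free, but crossings are orthogonal. For generic tensions every transverse crossing of two branes is of this type. Indeed the holonomies around the two branes commute, and two commuting rotations through angles that are not multiples of $\pi$ have equal or orthogonal planes.

The points lying on exactly $j$ local sheets of branes form smooth Lorentzian manifolds of dimension $D-2j\ge1$, the strata. By a geodesic we mean a geodesic of a stratum. We call $M$ {\it complete} if every timelike or null geodesic defined on a bounded affine interval has endpoints in $M$. Such a geodesic may run into a brane, but into no other singularity. Nothing is required of spacelike geodesics.

We call $M$ {\it asymptotically simple} if two conditions hold. First, $M$ is the interior of a compact manifold with boundary ${\cal I}$, whose charts take values in the conformal completions $[-\infty,\infty]\times\Sigma_\alpha$. Second, every inextendible causal geodesic ends, in each direction, on a further brane or on ${\cal I}$. Since ${\cal I}$ is at infinite affine parameter, this implies completeness. The spaces $X_\alpha$ are asymptotically simple.

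Globally, a brane of $M$ is a connected component of the set of pairs formed by a point and a local sheet through it. It is itself a brane spacetime, of dimension $D-2$, and its map to $M$ is proper. It is therefore complete, or asymptotically simple, whenever $M$ is. Our result is the following.

{\it Theorem. Let $M$ be a complete brane spacetime of dimension $D\ge5$, and let $k$ be the largest number of sheets through one point. Suppose that $D\ge2k+3$, or that $M$ is asymptotically simple. Then $M=X_\alpha/\Gamma$ for some $\alpha$ and some finite group $\Gamma$ of isometries acting freely. In particular $M$ has at most $D/2$ branes, and any two of them intersect.}

If there are branes but no crossings, then $k=1$ and the inequality holds automatically. Hence {\it for $D\ge5$, a complete brane spacetime with at least one brane and no crossing is a finite quotient of the space of~\cite{Cai}}. Here no compactness, causality or asymptotic condition is imposed.

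The proof uses three simple facts, (A), (B) and (C). Let $Y$ and $M$ be brane spacetimes of the same dimension. We say that $f$ is {\it defined} on a subset $U\subset Y$ if a germ of local isometry into $M$ is given at each point of $U$, and each germ induces those at nearby points of $U$. The first fact describes what can prevent $f$ from extending.

(A) {\it Let $f$ be defined on $U$, and let $q\in Y$ have arbitrarily small neighbourhoods meeting $U$ in path connected sets. Suppose that $f$ tends to $p\in M$ along a curve in $U$ which approaches $q$ within the stratum of $q$. Then there are centred charts at $q$ and $p$ with ambient spaces
\begin{equation}
\label{split}
{\mathbb R}^{1,m}\times({\mathbb R}^2)^e\times{\cal C}\ni(y,u_1,\dots,u_e,\zeta),\qquad
{\mathbb R}^{1,m}\times C_{\beta_1}\times\cdots\times C_{\beta_e}\times{\cal C},
\end{equation}
where ${\cal C}$ is a product of cones, $e\ge0$ and $u_i(q)=0$, with the following property. At all points of $U$ near $q$ we have $u_i\ne0$, and the germ of $f$ preserves $y$ and $\zeta$ and maps the plane $u_i$ locally isometrically to $C_{\beta_i}$, with $\rho_i=|u_i|$.}

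To see this, note that the tail of the image curve lies in a centred chart at $p$, on a fixed set of its branes. These correspond under $f$ to the branes through $q$ and give the factor ${\cal C}$. Call the other cones $C_{\beta_i}$. At one point of the tail, the germ of $f$ identifies the Minkowski factor at $q$ with the product of the Minkowski factor at $p$ and the unrolled $C_{\beta_i}$. This defines the splitting (\ref{split}). The stated form of the germ persists along the tail by uniqueness, and in the limit $u_i(q)=0$ and $y(q)=y(p)$.

Choose $\delta$ so small that the compact box in which all components of $y-y(p)$ and all radii are at most $\delta$ in size lies in the chart at $p$. Inside the corresponding box at $q$, take a neighbourhood $O$ of $q$ with $O\cap U$ path connected. Along a path in $O\cap U$ starting on the tail, the stated form is an open condition. At a limit $x$ of points where it holds, $f(x)$ lies in the box, has the same $\zeta$ as $x$, and has $\rho_i=|u_i(x)|$. If $u_i(x)$ vanished, $f(x)$ would lie on more branes than $x$, which is impossible. So $u_i(x)\neq0$, and the form holds at $x$ by uniqueness. This proves (A).

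If $e=0$, then $f$ extends to $U\cup\{q\}$. If $e>0$, the set $\{u_1=0\}$ passes through $q$ and misses $U$ near $q$. We call it an {\it obstacle}. It contains a timelike geodesic through $q$. The second fact is where the dimension matters.

(B) {\it Let $D\ge5$, and write the ambient space of a centred chart at $q$ as $V_\beta\times{\mathbb R}^2\ni(x',z)$. If $w_0(q)=0$ and $z(q)\ne0$, every obstacle through $q$ contains points arbitrarily near $q$ with $w_0=0$ and $|z|<|z(q)|$.}

There is a vector $v\ne0$ in the ambient space with
\begin{equation}
u_1(v)=0,\qquad z(v)=0,\qquad w_0(v)=0 .
\end{equation}
If the chart has a cone factor we take $v$ in that factor. Otherwise these are five linear conditions in ${\mathbb R}^{1,D}$, and they leave at least $D-4\ge1$ dimensions. The vector $v$ is spacelike, and we may assume $q\cdot v\ge0$. Then $(q+sv)^2>1$ for $s>0$, and rescaling $q+sv$ to unit length gives the required points.

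(C) {\it A local isometry $g:Y\to Y'$ of brane spacetimes with $Y$ complete is a covering.}

Given $q\in Y'$, take a centred chart and a point $o$ of the same stratum slightly to the past of $q$. The points of a small neighbourhood $N$ of $q$ are joined to $o$ by timelike segments, obtained by projecting straight segments of the ambient space. These depend continuously on the endpoint, and each lies in one stratum apart from $o$. By completeness each segment lifts to $Y$, starting from any preimage of either end. The lifts from one preimage of $o$ give a continuous section of $g$ over $N$, and every point of $g^{-1}(N)$ lies on exactly one such section. This proves (C).

The main part of the argument is the following statement.

(D) {\it Let $M$ be complete, with $D\ge5$. If some connected covering space $B$ of a brane of $M$ is asymptotically simple, then $M$ is covered by a space $X_\alpha$.}

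First we find a substitute for compactness. We claim that $B$ is a union of compact sets $K$ with this property: each $b\in K$ has a centred chart with $w_0(b)=0$ in which all nearby points with $w_0\le0$ belong to $K$.

Cover the conformal completion of $B$ by finitely many charts, and glue their functions $1/\cosh t$ by a partition of unity which depends on the cones only through the $\rho_i^2$. The result $\Omega$ is positive on $B$ and vanishes to first order on ${\cal I}$. As it does not depend on the angles around the branes, it is locally the same function as a smooth conformal factor of ordinary dS space. For any such factor the level sets $\Omega=\epsilon$ are spacelike for small $\epsilon$, and their extrinsic curvature towards ${\cal I}$ is $\delta^i_j+O(\epsilon)$.

Take $K=\{\Omega\ge\epsilon\}$ with $\epsilon$ small. At a boundary point $b$ the outward normal is tangent to all branes through $b$, so it can be chosen as the $w_0$ axis. The level set is then tangent to the totally geodesic slice $w_0=0$. Having positive extrinsic curvature, it bends into $w_0\ge0$. At interior points the property is obvious, so the claim follows.

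Second, we show that $M$ contains an immersed tube of radius $\pi/2$ around $B$. Let $2\pi a$ be the cone angle of $B$. The unit normals of $B$ form a circle bundle $E$ with locally constant transition functions. Let $T$ be the associated bundle of discs with metric
\begin{equation}
\label{tube}
ds^2=\cos^2r\;ds_B^2+dr^2+a^2\sin^2r\,d\phi^2,\qquad 0\le r<\pi/2 .
\end{equation}
This is a brane spacetime, with charts $(x',z)=(b\cos r,z)$, where $b$ runs through a chart of $B$ and $z=(\sin r,\phi)\in C_a$. The normal exponential map gives a local isometry $f$ from a neighbourhood of $r=0$ into $M$. For $\theta\in E$ let $r(\theta)\le\pi/2$ be the supremum of the radii to which $f$ continues, as a local isometry, along the ray $\theta$. A continuation along a compact segment also serves for neighbouring rays. Hence $r(\theta)$ is positive and lower semicontinuous, and $f$ is defined on the set $r<r(\theta)$.

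Suppose that $r(\theta)<\pi/2$ somewhere over one of the sets $K$. Over $K$ it attains a minimum $r_0>0$, on a ray $\theta_0$ based at a point $b_0$. Let $q$ be the point at radius $r_0$ on this ray, and use the chart at $b_0$ provided above. Near $q$ the map $f$ is defined on
\begin{equation}
U=\{w_0\le0,\ |z|<\sin r_0\}.
\end{equation}
The geodesic leaving $q$ in the timelike direction $-\partial_{w_0}-\frac12\partial_r$ enters $U$ and stays in the stratum of $q$. By completeness $f$ has a limit at $q$ along it, so (A) applies. By (B) any obstacle would meet $U$. Thus $f$ extends to $q$, contrary to $r(\theta_0)=r_0$. We conclude that $f$ is defined on all of $T$. We lift it to the tube $\tilde T$ over the universal cover $\tilde B$ of $B$, on which $\phi$ is a global angle.

Third, we show that the rays have endpoints at $r=\pi/2$. They are spacelike, so this needs an argument. A timelike geodesic in a stratum of $B$ of least dimension cannot meet a further brane, so the boundary ${\cal I}$ of $B$ is not empty. Choose a point of ${\cal I}$ on no brane. A chart there shows that $\tilde B$ contains a copy of $dS_{D-2}\cap W$, where $W\subset{\mathbb R}^{1,D-2}$ is a narrow open round cone about a null vector $\nu$. Fix a point $b_*$ of this region and any angle $\phi_0$, and write $c(\phi)=(1,\phi)\in C_a$. After unrolling $C_a$ near $\phi_0$, the map $f$ is defined on
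\begin{equation}
U_0=\{(x',z)\in dS_D:\ x'\in W,\ x'^2>0,\ \phi\ \mbox{near}\ \phi_0\}.
\end{equation}

Replacing $x'^2>0$ by $x'^2=0$ gives a piece $H$ of the cosmological horizon. It is a smooth null hypersurface, with $U_0$ on one side. Every timelike geodesic through a point of $H$ enters $U_0$. So (A) applies at each point of $H$, and there can be no obstacle. Hence $f$ is defined on $U_0\cup H$. Now $H$ contains the null geodesic $s\mapsto(s\nu,c(\phi_0))$, $s>0$, and its image has an endpoint as $s\to0$. We can therefore apply (A) to $U_0\cup H$ at $q=(0,c(\phi_0))$.

It follows that, for $\phi$ near $\phi_0$, the limit
\begin{equation}
\label{limit}
p(\phi)=\lim_{r\to\pi/2}f(b_*,r,\phi)
\end{equation}
exists, and that its coordinates $y$ and $\rho_i$ are the values of $y$ and $|u_i|$ at $(0,c(\phi))$. Since $\phi_0$ was arbitrary, $p(\phi)$ is defined and continuous on the whole circle.

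On the $z$ plane each $u_i$ is a linear map vanishing at $c(\phi_0)$. It vanishes either identically or at no other nearby $c(\phi)$. We shift $\phi_0$ slightly and unroll the cones for which the second case occurs. All remaining $u_i$ vanish on the $z$ plane, which thus lies in the factor $y$. The chart at $p(\phi_0)$ then has ambient space $V_\beta\times{\mathbb R}^2$, with $p(\phi_0)=(0,c(\phi_0))$, and the germs of $f$ at the end of the ray $(b_*,\phi_0)$ preserve $z$.

Fourth, we determine $\tilde B$. A germ that preserves $z$ has the form
\begin{equation}
\label{prod}
f(b,r,\phi)=\big(g(b)\cos r,\ z\big),
\end{equation}
where $g$ is a germ of local isometry from $\tilde B$ to the $(D-2)$-dimensional space $X_\beta$. Let $A\subset\tilde B$ be the set of $b$ for which (\ref{prod}) holds at all points of $\tilde T$ near $(b,\pi/2,\phi_0)$. It is open, and $g$ is single valued on it because $f$ is. By uniqueness, $b$ belongs to $A$ as soon as (\ref{prod}) holds for the germ at one point $(b,r_1,\phi_0)$ and its right side stays in the chart for $r_1\le r\le\pi/2$. In particular $b_*\in A$.

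If $A\ne\tilde B$, a centred chart at a boundary point of $A$ gives a geodesic segment $\sigma:[0,1)\to A$ with an endpoint $b\notin A$. Along the geodesic $g\circ\sigma$ of $X_\beta$, the coordinate $w_0$ obeys a linear equation with constant coefficients. So $g\circ\sigma$ stays in a compact set. Choose $r_1$ so near $\pi/2$ that, for $g(b)$ in this set, $\phi=\phi_0$ and $r\ge r_1$, the right side of (\ref{prod}) lies in a compact part of the chart. By uniqueness (\ref{prod}) holds for the germs at $(\sigma(s),r_1,\phi_0)$. Letting $s\to1$, we see that $f(b,r_1,\phi_0)$ is in the chart and that the germ there preserves $z$. Thus $b\in A$, a contradiction.

Therefore $g$ is a local isometry on all of $\tilde B$. By (C) it is a covering. Since $D-2\ge3$, the space $X_\beta$ is simply connected, and $g$ is an isometry. Formula (\ref{prod}) now identifies $\tilde T$ with the region $x'^2>0$ of $X_\alpha$, where $\alpha=(\beta,a)$.

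Finally, we extend $f$ to all of $X_\alpha$. Near $(0,c(\phi_0))$ the region $\tilde T$ is connected, and on it $f$ is the identity in our charts. So $f$ extends to this point of the circle $x'=0$. The points of the circle to which $f$ extends form an open set, on which $f=p(\phi)$. Let $q$ be an endpoint of an arc in this set. The circle lies in one stratum and $p(\phi)$ is continuous, so (A) applies at $q$ to the union of $\tilde T$ and the arc. By (B) an obstacle would contain points near $q$ with $|z|<1$, and these lie in $\tilde T$. Thus $f$ extends to $q$, and hence to the whole circle. It is now defined on the compact slice $\Sigma_\alpha$.

We continue $f$ to the future along the geodesics normal to $\Sigma_\alpha$. The time up to which this is possible is again positive and lower semicontinuous. If it were finite somewhere, it would attain a minimum $t_0$. Then (A) would apply to $U=\{0\le t<t_0\}$ at the corresponding point of the slice $t=t_0$. An obstacle contains a timelike geodesic and so would enter $U$. Hence $f$ would continue past $t_0$, a contradiction. The same holds to the past. We have obtained a local isometry $X_\alpha\to M$, which is a covering by (C). This proves (D).

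We can now prove the theorem. If a complete brane spacetime of dimension at least three has no branes, the developing map of its universal cover into dS space is an isometry by (C). This settles $k=0$. If $k\ge1$ and $M$ is asymptotically simple, so are its branes, and (D) applies. If $D\ge2k+3$, a point on $k$ sheets gives a chain $M=Z_0,Z_1,\dots,Z_k$ of complete spacetimes, each a brane of the one before. The last has no branes and has dimension at least three, so it is covered by dS space. The others have dimension at least five. Applying (D) in turn to $Z_{k-1},\dots,Z_0$, we again find $M=X_\alpha/\Gamma$, with $\Gamma$ acting freely and properly discontinuously.

That $\Gamma$ is finite follows as in~\cite{CM}. The functions $h=\lambda\cdot w$ are exactly the solutions of $\nabla_\mu\nabla_\nu h=-h\,g_{\mu\nu}$ which do not depend on the angle around any brane, and $h^2+(\nabla h)^2=\lambda^2$. Every isometry of $X_\alpha$ therefore acts on $w$ by a Lorentz transformation. It maps $\Sigma_\alpha$ to a slice $\lambda\cdot w=0$, which meets $\Sigma_\alpha$. As $\Sigma_\alpha$ is compact, $\Gamma$ is finite. For $D\ge5$ the $n\le D/2$ branes of $X_\alpha$ are connected and intersect in pairs, which completes the proof.

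The restriction $D\ge5$ is sharp, as one sees from the Hopf fibred cone manifolds studied in~\cite{Kolp}. Let $Q$ be the double of a convex $N$-gon with angles $\pi\alpha_i$ on a sphere of radius $1/2$. On the circle bundle over $Q$ of Euler number one, put
\begin{equation}
ds_\Sigma^2=ds_Q^2+(d\psi+{\cal A})^2,\qquad d{\cal A}=2\,{\rm vol}_Q,\qquad \psi\sim\psi+2\,{\rm Area}(Q).
\end{equation}
Away from the vertices this is locally the unit three-sphere. Near a vertex we can take ${\cal A}=\alpha_i\sin^2r\,d\phi$, which gives
\begin{equation}
ds_\Sigma^2=dr^2+\sin^2r\,(\alpha_id\phi+d\psi)^2+\cos^2r\,d\psi^2 .
\end{equation}
Thus (\ref{warp}) is an asymptotically simple four-dimensional spacetime with $N$ disjoint strings, for any $N\ge3$.

Completeness in both time directions is also needed. Take $N$ disjoint half-spaces in hyperbolic space $H^{D-1}$, remove a wedge from each, and glue the two faces of each wedge. If $d\sigma^2$ is the resulting metric, then $-dt^2+\sinh^2t\,d\sigma^2$ with $t>0$ has constant positive curvature and $N$ disjoint branes, and it is complete to the future. For $N\ge2$ and $D\ge5$, the theorem shows that no extension in which these branes remain distinct and free of crossings is complete.

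We now restore $l$ and turn to the horizon. For $2n<D$ there is an observer lying on all the branes of $X_\alpha$. With $w_0=\sqrt{l^2-R^2}\sinh(\tau/l)$ and $w_1=\sqrt{l^2-R^2}\cosh(\tau/l)$, the metric around this observer is
\begin{equation}
ds^2=-\Big(1-\frac{R^2}{l^2}\Big)d\tau^2+\Big(1-\frac{R^2}{l^2}\Big)^{-1}dR^2+R^2d\omega_\alpha^2 ,
\end{equation}
where $d\omega_\alpha^2$ is the metric of the unit sphere in ${\mathbb R}^{D-2n-1}\times\prod_iC_{\alpha_i}$. The surface gravity at $R=l$ gives $T_H=1/2\pi l$, in agreement with~\cite{CaiMyung} for $n=1$. Each cone multiplies the horizon area by $\alpha_i$, so the entropy is
\begin{equation}
\label{entropy}
S=S_{\rm dS}\prod_i(1-4G\mu_i),\qquad S_{\rm dS}=\frac{\Omega_{D-2}\,l^{D-2}}{4G},
\end{equation}
where $\Omega_m$ is the volume of the unit $m$-sphere. Using $\Omega_{D-2}=2\pi\Omega_{D-4}/(D-3)$ we find, at fixed $l$,
\begin{equation}
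T_H\,dS=-\sum_i{\cal V}_i\,d\mu_i,\qquad {\cal V}_i=\frac{\Omega_{D-4}\,l^{D-3}}{D-3}\prod_{j\ne i}\alpha_j .
\end{equation}
Here ${\cal V}_i$ is the world volume of the $i$th brane inside the horizon per unit $\tau$. This is the first law of~\cite{GH} at finite tension, with ${\cal V}_i$ playing the role of the thermodynamic length of~\cite{AGK}.

The theorem also determines the Euclidean solutions, and here four dimensions are included. Let $\Sigma$ be a closed connected space of constant positive curvature and dimension $D\ge4$, with conical branes that are disjoint or cross orthogonally. That is, $\Sigma$ is locally modelled on the $D$-dimensional slices $\Sigma_\alpha$. Then (\ref{warp}) is an asymptotically simple brane spacetime of dimension $D+1\ge5$, and so equals some $X_\alpha/\Gamma$. The function $\sinh t$ lifts to a function $\lambda\cdot w$ with $\lambda$ timelike, and a boost makes it proportional to $w_0$. Hence {\it every such instanton is $\Sigma_\alpha/\Gamma$, with $2n\le D+1$ and $\Gamma$ finite and acting freely.} In the action the tension terms cancel the curvature concentrated on the branes, which leaves
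\begin{equation}
-I=\frac{(D-1)\,{\rm Vol}(\Sigma)}{8\pi Gl^2}=\frac{S_{\rm dS}}{|\Gamma|}\prod_i(1-4G\mu_i).
\end{equation}
This one formula covers all saddles in the class. In particular the knotted saddles of three-dimensional dS gravity~\cite{CLP} have no counterparts in it for $D\ge4$. For positive tensions both $-I$ and the entropy (\ref{entropy}) lie below $S_{\rm dS}$, in accord with the $N$ bound~\cite{Bousso}.

To summarize, in five or more dimensions the identifications of dS space along commuting rotations give, up to finite quotients, all asymptotically simple spaces of constant positive curvature with disjoint or orthogonally crossing conical branes. Without crossings, causal completeness alone singles out the space of~\cite{Cai}. The asymptotic hypothesis is used only when the smallest stratum has dimension one or two, and we do not know whether it can be removed there. We have not treated spinning branes or more general junctions. Those cases, and the larger family of string configurations in four-dimensional spacetime, remain to be classified.

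\end{document}
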